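\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RP{\mathbb{RP}}
\def\T{\mathcal{T}}
\def\d{\partial}
\def\lk{\operatorname{lk}}
\def\hat{\widehat}
\def\tilde{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[Knots with $-$amphicheiral zero surgeries]
{On rational sliceness of knots with $-$amphicheiral zero surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\Z[\frac12]$-sliceness of $-$amphicheiral knots in $S^3$ to knots in homology spheres for which only the zero surgery is assumed to be $-$amphicheiral. The main hypothesis is that the symmetry does not have order divisible by four on a hyperbolic piece, and we show that it cannot be dropped, even in $S^3$. For a large class of fibered knots we determine exactly the rings over which they are slice.
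\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a subring of $\Q$. A knot $K$ in an integral homology 3-sphere $Y$ is \emph{$R$-slice} if it bounds a disk in an $R$-homology 4-ball with boundary $Y$, and \emph{rationally slice} if this holds for $R=\Q$.\footnote{Manifolds and disks are smooth, except where we say ``topologically''.} It is \emph{$-$amphicheiral} if an orientation reversing diffeomorphism of $Y$ takes $K$ to its reverse.

For $Y=S^3$, Kawauchi \cite{Kaw} showed that $K$ is rationally slice when this diffeomorphism is an involution. Kim and Wu \cite[Theorem 1.4]{KW} proved that \emph{Miyazaki knots}, that is, fibered, $-$amphicheiral knots with irreducible Alexander polynomial, are $\Z[\frac12]$-slice. The strongest result to date is due to Di Prisa, Lee and \c{S}avk \cite{DLS}: every $-$amphicheiral knot in $S^3$ is slice in a boundary connected sum of copies of Kawauchi's manifold (see \cite{Lev}), and hence is $\Z[\frac12]$-slice.

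These theorems assume a symmetry of the pair $(S^3,K)$. Their conclusion, however, is a property of the zero surgery $M_K$ alone. This suggests a weaker hypothesis.

\begin{definition}
A \emph{symmetry} of $M_K$ is an orientation reversing diffeomorphism $f\colon M_K\to M_K$ which induces the identity on $H_1(M_K;\Z)\cong\Z$. If one exists, we say that $M_K$ is \emph{$-$amphicheiral}.
\end{definition}

If $K$ is $-$amphicheiral, then so is $M_K$. On the other hand, there are chiral knots in $S^3$ whose zero surgeries admit orientation reversing diffeomorphisms \cite{AKW}.

\begin{question}
Is $K$ rationally slice whenever $M_K$ is $-$amphicheiral? In particular, is a Miyazaki knot in a homology sphere rationally slice?
\end{question}

Our first theorem is a positive answer in the absence of symmetries of order four. A compact 3-manifold is called \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. The \emph{order} of a diffeomorphism of such a manifold means the order of the isometry homotopic to it.

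\begin{theorem}\label{main1}
Let $K$ be a knot in a homology sphere such that $M_K$ is irreducible and has a symmetry $f$. Suppose that an $f$-invariant family $\T$ of disjoint separating tori, possibly empty, cuts $M_K$ into pieces $P$ of the following types.
\begin{enumerate}
\item[(a)] $P$ is the exterior of a knot in $S^3$.
\item[(b)] $P$ is Seifert fibered, and each power of $f$ which preserves $P$ is isotopic on $P$ to a fiber preserving map.
\item[(c)] $P$ is hyperbolic, and no odd power of $f$ preserves $P$ and has order divisible by four on it.
\end{enumerate}
Then $K$ is $\Z[\frac12]$-slice.
\end{theorem}

\begin{corollary}\label{cor:JSJ}
Let $K\subset S^3$ be a knot of genus at least two such that $M_K$ is $-$amphicheiral. Then either $K$ is $\Z[\frac12]$-slice, or a hyperbolic JSJ piece of $M_K$ has an orientation reversing isometry of order $2^k\geq4$.
\end{corollary}

\begin{remark}
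For a non-trivial $-$amphicheiral knot $K\subset S^3$, we may take $\T=\{\d\nu(K)\}$, and both pieces have type (a). Thus Theorem \ref{main1} contains the theorem of Kim and Wu and the knot case of \cite{DLS}. We use the latter to treat pieces of type (a). The twisted $I$-bundle in our proof is Kawauchi's, and the study of amphicheiral maps through torus decompositions goes back to Hartley \cite{Har} and Siebenmann \cite{Sie}. In our setting $f$ need not preserve the dual knot, and the pieces need not embed in $S^3$, so the inductions on companions in \cite{KW,DLS} are not available. We fill each invariant piece separately and keep track of Lefschetz numbers instead.
\end{remark}

For fibered knots, the exceptional symmetries can often be read off from the Alexander polynomial, and then they do obstruct sliceness. We write $\doteq$ for equality up to units of $\Q[t^{\pm1}]$, and call $p$ \emph{reciprocal} if $p(t^{-1})\doteq p(t)$.

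\begin{theorem}\label{main2}
Let $K$ be a fibered knot in a homology sphere such that $M_K$ is $-$amphicheiral. Suppose that $\Delta_K\neq1$ is a product of distinct irreducible reciprocal polynomials, none of which is a square modulo $2$. Then, for every subring $R\subset\Q$,
\[
K\text{ is $R$-slice}\quad\Longleftrightarrow\quad \tfrac12\in R\ \text{ and }\ \Delta_K(t^2)\doteq F(t)F(t^{-1})\text{ for some }F\in\Q[t].
\]
The same equivalence holds for topological $R$-sliceness.
\end{theorem}

A reciprocal polynomial of odd degree over $\Z_2$ vanishes at $1$. Hence an irreducible Alexander polynomial of degree $2g$ with $g$ odd is not a square modulo $2$, and Theorem \ref{main2} applies to all Miyazaki knots of odd genus in all homology spheres.

Our third theorem answers both parts of the question in the negative. In particular, the restriction on the order in Theorem \ref{main1} cannot be dropped.

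\begin{theorem}\label{main3}
There are infinitely many distinct irreducible polynomials $\Delta_n$, each of which is the Alexander polynomial of
\begin{enumerate}
\item a Miyazaki knot $J_n$ in a homology sphere $Y_n$, and
\item a knot $K_n\subset S^3$ such that $M_{K_n}$ has a symmetry generating a free $\Z_4$-action.
\end{enumerate}
No non-empty connected sum of distinct knots $J_n$, or of distinct knots $K_n$, is rationally slice, even topologically.
\end{theorem}

It is an open problem whether every knot in $S^3$ of finite concordance order is rationally slice, and whether knots in $S^3$ can represent 2-torsion in the rational concordance group; see \cite{DLS,Lee}. Since $(Y_n,J_n)\#(Y_n,J_n)$ is slice in a homology ball, Theorem \ref{main3} settles the analogous problems for homology spheres: the knots $J_n$ generate a $\Z_2^\infty$-subgroup of Cha's rational concordance group \cite{Cha}. We do \emph{not} settle the problems in $S^3$, and we do not claim that the knots $K_n$ have finite order.

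Section 2 introduces the 4-dimensional building blocks and recalls two known results. Theorem \ref{main1} is proved in Section 3 and Theorem \ref{main2} in Section 4. The examples are constructed in Section 5.

\section{Preliminaries on fillings}

Put $\Lambda=\Z[\frac12]$. We write $L(g)$ for the Lefschetz number of a map $g$, and $X(\sigma)$ for the Dehn filling of $X$ along a slope $\sigma$. Singular points will be allowed in our 4-manifolds until the last step.

\begin{definition}
A \emph{filling} of a closed, connected, oriented 3-manifold $N$ is a compact, connected, oriented space $W$ such that
\begin{enumerate}
\item $W$ is a smooth 4-manifold with boundary $N$, apart from finitely many interior points whose neighborhoods are cones on $\RP^3$, and
\item $H_1(N;\Lambda)\to H_1(W;\Lambda)$ is onto.
\end{enumerate}
\end{definition}

For example, the double of a connected 3-manifold $X$ with torus boundary has the filling $X\times I$, with Euler characteristic zero.

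\begin{lemma}\label{lem:slice}
If $M_K$ has a filling $W$ with $\chi(W)=0$, then $K\subset Y$ is $\Lambda$-slice.
\end{lemma}

\begin{proof}
Let $V'$ be the union of $W$ and the surgery cobordism from $Y$ to $M_K$. Then $\d V'=Y$, $\chi(V')=1$ and $H_1(V';\Lambda)=0$, and $K$ bounds a disk in the cobordism.

Suppose there are $n$ singular points. Remove a regular neighborhood of a tree which joins them to $Y$ and misses the disk. This leaves a manifold $V''$ with boundary $Y\#n\RP^3$. The removed part and its frontier are $\Lambda$-acyclic, so $V''$ has the $\Lambda$-homology of $V'$. Over any field of characteristic other than $2$ we have $H_1(V'')=0$, then $H_3(V'')\cong H^1(V'',\d V'')=0$, and then $H_2(V'')=0$ because $\chi(V'')=1$. So $V''$ is a $\Lambda$-homology ball.

The first homology of the boundary of a rational homology ball has square order. Hence $n$ is even. Now $\RP^3\#\RP^3$ bounds the $\Lambda$-homology ball $(\RP^3-\operatorname{int}D^3)\times I$. Glue the boundary connected sum of $n/2$ copies of this ball to $V''$ along the punctured $n\RP^3$. The result is a $\Lambda$-homology ball with boundary $Y$ which contains the disk.
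\end{proof}

\begin{lemma}\label{lem:glue}
Let $N=X_1\cup_TX_2$, where $T$ is a separating torus, and let $\sigma$ be a slope on $T$. If each $X_i(\sigma)$ has a filling $W_i$, then $N$ has a filling with Euler characteristic $\chi(W_1)+\chi(W_2)$.
\end{lemma}

\begin{proof}
Glue $W_1$ to $W_2$ along the two Dehn filling solid tori. The boundary of the union is $N$. Its first homology over $\Lambda$ is generated by that of the $W_i$, hence by that of the $X_i(\sigma)$, hence by that of the $X_i$.
\end{proof}

The next lemma is Kawauchi's construction \cite{Kaw}, with fixed points allowed.

\begin{lemma}\label{lem:involution}
If $N$ has an orientation reversing involution $\tau$, then it has a filling with Euler characteristic $L(\tau)/2$.
\end{lemma}

\begin{proof}
Let $W$ be the quotient of $N\times[-1,1]$ by the orientation preserving involution $(x,r)\mapsto(\tau x,-r)$. The fixed set consists of surfaces and isolated points in $N\times0$. Along the surfaces $W$ is a smooth manifold, and at the points it is a cone on $\RP^3$. Moreover $W$ deformation retracts to $N/\tau$, whose $\Lambda$-homology is the module of coinvariants of $H_*(N;\Lambda)$. So $W$ is a filling, and $\chi(W)=(\chi(N)+L(\tau))/2=L(\tau)/2$.
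\end{proof}

\begin{remark}\label{rem:extend}
Let $\tau$ be an orientation reversing affine involution of a torus, and let $\sigma$ be the slope on which $\tau_*=-1$. In coordinates in which $\sigma$ is the $y$-circle, $\tau(x,y)=(x+a,kx-y+b)$. So $\tau$ extends over the solid torus with meridian $\sigma$ as the involution $(x,\zeta)\mapsto(x+a,e^{2\pi i(kx+b)}\bar\zeta)$.
\end{remark}

We also need two known results. The first is the case of a single curve in a theorem of McCullough.

\begin{lemma}[{\cite[Theorem 1]{McC}}]\label{lem:twist}
Let $X$ be a compact orientable 3-manifold whose boundary is a torus. If a diffeomorphism of $X$ restricts on $\d X$ to a non-zero power of the Dehn twist along an essential curve, then that curve bounds a disk in $X$.
\end{lemma}

The second is the rational Fox--Milnor condition; see \cite{Cha,CFHH}.

\begin{lemma}\label{lem:FM}
If a knot $K$ in a homology sphere is topologically $R$-slice, then for some $c\geq1$ every irreducible reciprocal factor of $\Delta_K(t^c)$ has even multiplicity. If $\frac12\notin R$, then $c$ can be taken odd.
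\end{lemma}

\begin{proof}
The disk exterior $W$ is a rational homology circle. Let the meridian represent $c>0$ in $H_1(W;\Z)/\text{torsion}\cong\Z$. Then $H_*(W;\Q(t))=0$, and Milnor's duality theorem for torsion \cite{Mil} gives $\Delta_K(t^c)(t^c-1)^{-2}\doteq G(t)G(t^{-1})$ with $G\in\Q(t)$. If $\frac12\notin R$, then the meridian generates $H_1(W;\Z_2)$, so $c$ is odd.
\end{proof}

\section{Symmetries without order four give slice disks}

In this section we prove Theorem \ref{main1}. Write $M=M_K$. The symmetry $f$ acts by $1,1,-1,-1$ on $H_0,H_1,H_2,H_3$, so $L(f)=0$.

We begin by normalizing $f$ and $\T$. After passing to an odd power of $f$, every orbit of pieces or of tori has length a power of two, and $f$ has order two on each invariant piece of type (c). Isotope $f$ to be fiber preserving on the invariant pieces of type (b), away from collars of their boundaries. Add to $\T$ the boundaries of an invariant neighborhood of their exceptional fibers, and pass to a further odd power to restore the condition on orbits. The new pieces are solid tori, so they have type (a). Now every invariant piece of type (b) is a circle bundle. It has non-empty boundary, because the only closed orientable circle bundle with $H_1\cong\Z$ is the reducible manifold $S^1\times S^2$.

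Suppose that $f$ preserves a torus $T\in\T$ and each of its sides. Then $f$ has determinant $-1$ on $H_1(T)$, and it preserves the rational longitude of either side. So its eigenvalues are $1$ and $-1$, and $L(f|_T)=0$. Let $\sigma_T$ be the slope on which $f_*=-1$.

Let $P$ be an invariant piece. Each component of $\d P$ which is not invariant cuts off a submanifold of $M$ not containing $P$, which we call a \emph{branch} at $P$. The branches at $P$ are permuted by $f$ in orbits of even length. Let $\hat P$ be the closed manifold obtained from the union of $P$ and its branches by Dehn filling each invariant torus $T\subset\d P$ along $\sigma_T$.

\begin{lemma}\label{lem:piece}
For each invariant piece $P$, the manifold $\hat P$ has a filling with Euler characteristic $L(f|_P)/2$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lem:slice}, it is enough to find a filling of $M$ with Euler characteristic zero. The graph dual to $\T$ is a tree. So either $f$ exchanges the two sides of some $T\in\T$, or the invariant pieces span a non-empty subtree.

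In the first case $M=X\cup_Tf(X)$. By the Mayer--Vietoris sequence, $b_1(M)=1$ forces $b_1(X)=1$, and forces the two sides to have the same rational longitude $\lambda$. Thus $H_1(T;\Q)/\langle\lambda\rangle\cong H_1(M;\Q)$, on which $f$ acts trivially. As $f$ preserves the orientation of $T$, it acts on $T$ as a power of the Dehn twist along $\lambda$. If this power were non-zero, Lemma \ref{lem:twist} applied to $f^2|_X$ would give a disk in $X$ bounded by $\lambda$. Together with its image under $f$, this disk would yield a non-separating sphere in $M$, contrary to irreducibility. So $f|_T$ is isotopic to the identity. Hence $M$ is the double of $X$, and $X\times I$ is the required filling.

In the second case, apply Lemma \ref{lem:glue} along each invariant torus $T$, with the slope $\sigma_T$. By Lemma \ref{lem:piece}, we obtain a filling of $M$ with Euler characteristic $\frac12\sum_PL(f|_P)$, summed over the invariant pieces. Lefschetz numbers are additive, and the tori and the non-invariant pieces contribute zero. So this sum is $\frac12L(f)=0$.
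\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:piece}]
\emph{Type \textup{(a)}.} Let $P$ be the exterior of $J\subset S^3$, and let $T=\d P$. Suppose first that $\sigma_T$ is the longitude, so that $\hat P=M_J$ and $L(f|_P)=0$. If $J$ is non-trivial, then $f$ preserves the meridian slope \cite{GL}, and hence $J$ is $-$amphicheiral. By \cite{DLS}, $J$ is $\Lambda$-slice, and this is also true if $J$ is trivial. The exterior of a slice disk is a filling with $\chi=0$.

Otherwise $f$ fixes the class of the longitude and $L(f|_P)=2$. If $J$ is non-trivial, then $\sigma_T$ is the meridian by \cite{GL}, and $\hat P=S^3$. If $J$ is trivial, then $\hat P$ is $S^3$ or $\RP^3$, because the two eigenslopes of $f|_T$ meet once or twice. The cone on $\hat P$ is a filling with $\chi=1$.

\smallskip
\emph{Type \textup{(c)}.} Let $\tau$ be the isometric involution of $P$ homotopic to $f|_P$. It is affine on $\d P$. Extend it over the Dehn filling solid tori by Remark \ref{rem:extend}. The branches come in pairs $X,f(X)$. For each pair, isotope $f|_X$ to agree with $\tau$ on $\d X$, and extend $\tau$ by this map on $X$ and by its inverse on $f(X)$. We obtain an involution of $\hat P$ with Lefschetz number $L(f|_P)$, since the solid tori and the branches contribute zero. Lemma \ref{lem:involution} applies.

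\smallskip
\emph{Type \textup{(b)}.} Let $B$ be the base of the circle bundle $P$, let $h$ be the fiber, and let $\hat B$ be $B$ with its boundary capped by disks. The projection extends to a map $M\to\hat B$ which is onto on $H_1$. So $\hat B$ is $S^2$ or $\RP^2$, and we put $e=0$ or $e=1$ accordingly. Let $m$ be the number of invariant tori $T\subset\d P$ with $\sigma_T=h$, and let $m'$ be the number of the other invariant tori.

Suppose $e=0$. If $f$ preserves the orientation of the fibers, then $m=0$ and $L(f|_P)=0$. If $f$ reverses it, then $m'=0$, and $L(f|_P)$ is twice the Lefschetz number $2-m$ of the map on $B$.

Suppose $e=1$. The circles of $\d B$ form a basis of $H_1(P;\Q)=H_1(B;\Q)$, so $f$ has trace $m-m'$ there. The group $H_2(P;\Q)$ is spanned by the boundary tori, with the single relation that their sum is zero, so $f$ has trace $1-m-m'$ there. Hence $L(f|_P)=2-2m$.

\smallskip
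\emph{Case 1: $m\geq1$.} For either value of $e$ we have $L(f|_P)/2=2-m-e$. Dehn filling one boundary torus of $P$ along $h$ gives the connected sum of $e$ copies of $S^1\times S^2$ and one solid torus, with meridian $h$, for each remaining boundary torus. Therefore $\hat P$ is the connected sum of
\begin{itemize}
\item $m-1+e$ copies of $S^1\times S^2$,
\item $m'$ manifolds, each equal to $S^3$ or $\RP^3$, and
\item the manifolds $X(h)$, one for each branch $X$.
\end{itemize}
Fill the summands of the first kind by $S^1\times D^3$ and those of the second kind by cones. Divide the branches into pairs $X,f(X)$. Each pair contributes a summand $N\#-N$, which has the filling $(N-\operatorname{int}D^3)\times I$ with $\chi=1$. The boundary connected sum of these fillings has $\chi=1-(m-1+e)$, as required.

\smallskip
\emph{Case 2: $m=0$.} We claim that $e=0$ and that $f$ preserves the orientation of the fibers. If $e=0$ and $f$ reverses this orientation, then $\d P$ has no invariant component. So $P$ is the only invariant piece, and $L(f)=L(f|_P)=4$, a contradiction.

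Suppose $e=1$, and let $u$ generate $H^1(M;\Z)$. The surjection $H_1(M)\to H_1(\RP^2)$ is the reduction of $u$, so $u|_P\neq0$. The class $h$ is torsion in $H_1(P)$, so $u(h)=0$, and $u$ is non-zero on some torus $T\subset\d P$. If $T$ is invariant, then $f^*u=u$ gives $\sigma_T=h$, contrary to $m=0$. So $T$ bounds a branch $X$. Since the circles of $\d B$ form a basis of $H_1(P;\Q)$, there is a class in $H^1(M;\Q)$ which equals $u$ on $X$ and vanishes on all other components of $M-P$. It is not a multiple of $u$, because $u$ is non-zero on $f(X)$. This contradicts $b_1(M)=1$ and proves the claim.

Thus $L(f|_P)=0$, and it suffices to show that $\hat P$ is a double along a torus. Write $P=B\times S^1$, and let $s_i$ be the oriented boundary circles of $B\times\mathrm{pt}$. For some permutation $\pi$ we have
\[
f_*h=h,\qquad f_*s_i=-s_{\pi(i)}+k_ih .
\]
Since $\sum s_i=0$ in $H_1(P)$, we have $\sum k_i=0$.

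Consider a non-trivial orbit of $\pi$, labelled $1,2,\dots,2r$. Then
\[
f_*^{2r}s_1=s_1+(k_1-k_2+\dots-k_{2r})h .
\]
If the alternating sum were non-zero, then by Lemma \ref{lem:twist} the fiber $h$ would bound a disk in the first branch, and hence also in the second. These disks and a vertical annulus would form a non-separating sphere in $M$. So
\begin{equation}\label{eq:half}
k_1+k_3+\dots+k_{2r-1}=\tfrac12(k_1+k_2+\dots+k_{2r}).
\end{equation}
It follows that the number of $i$ with $\pi(i)=i$ and $k_i$ odd is even.

We now choose integers $n_i$ and put $s_i'=s_i-n_ih$.
\begin{itemize}
\item In each orbit as above, put $n_{2l-1}=0$ and $n_{2l}=k_{2l-1}$. Then $f$ takes branch $2l-1$ to branch $2l$, and $f_*s'_{2l-1}=-s'_{2l}$.
\item If $\pi(i)=i$ and $k_i$ is even, put $n_i=k_i/2$. The Dehn filling slope is then $s_i'$.
\item Divide the remaining indices into pairs $i,j$, and put $n_i=(k_i-1)/2$ and $n_j=(k_j+1)/2$. The Dehn filling slopes are $2s_i'-h$ and $2s_j'+h$. So the map $h\mapsto h$, $s_i'\mapsto-s_j'$ extends to a diffeomorphism between the two solid tori.
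\end{itemize}
By \eqref{eq:half}, $\sum n_i=\frac12\sum k_i=0$. Hence the curves $s_i'$ bound a section of $P$. Therefore $\hat P$ is obtained from $S^2\times S^1$ by removing pairs of fibered solid tori and gluing in pairs of manifolds, where the two members of a pair are related by a diffeomorphism with $h\mapsto h$ and $s_i'\mapsto-s_j'$. Place each pair symmetrically about the equator of $S^2$. Reflection in the equator then exhibits $\hat P$ as a double along a torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:JSJ}]
By Gabai \cite{Gab}, $M_K$ is irreducible and contains no non-separating torus. Let $\T$ be its family of JSJ tori, and isotope a symmetry $f$ to preserve $\T$. By geometrization, each piece is hyperbolic or Seifert fibered. No piece is a solid torus, $T^2\times I$, or a closed flat manifold. So each diffeomorphism of a Seifert piece is isotopic to a fiber preserving one \cite[Chapter VI]{Jac}; the twisted $I$-bundle over the Klein bottle is no exception, as its two fibrations are not isomorphic. Either Theorem \ref{main1} applies, or an odd power of $f$ has order divisible by four on a hyperbolic piece. In the second case a further odd power has order $2^k\geq4$.
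\end{proof}

\section{Fibered knots with \texorpdfstring{$-$}{-}amphicheiral zero surgeries}

This section proves Theorem \ref{main2}. We start with its algebraic part; compare the analysis of the polynomials $\Delta(t^c)$ in \cite{Cha}.

\begin{lemma}\label{lem:algebra}
Let $p\in\Z[t]$ be monic, irreducible and reciprocal, with $p(1)=\pm1$, and suppose that $p$ is not a square modulo $2$. Let $\alpha$ be a root of $p$, and give $E=\Q(\alpha)$ the involution $\bar\alpha=\alpha^{-1}$.
\begin{enumerate}
\item $\sqrt{-1}\notin E$.
\item If $p(t^c)$ has no irreducible reciprocal factor, then $c$ is even and $\alpha=b^2$ for some $b\in E$ with $b\bar b=-1$.
\item If $\alpha=b^2$ with $b\in E$ and $b\bar b=-1$, then $p(t^2)\doteq F(t)F(t^{-1})$ for some $F\in\Q[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduction of $p$ modulo $2$ is the characteristic polynomial of $\alpha$ on $\mathcal O_E/2\mathcal O_E$. It would be a square if every prime above $2$ had even ramification index. So some prime above $2$ has odd ramification index. This proves (1). It also shows that no unit of $\mathcal O_E$ lies in $-4E^4$.

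The ring $\Q[t]/(p(t^c))=E[t]/(t^c-\alpha)$ is a product of fields, which the involution $t\mapsto t^{-1}$ permutes. The irreducible reciprocal factors of $p(t^c)$ correspond to the invariant fields. In the situation of (3), the involution exchanges the factors $t-b$ and $t+b$. This proves (3).

If $c$ is odd, there is an invariant field, since the total degree over $E$ is odd. The same argument over an invariant field shows that if there is one for $c=2^m$, then there is one for every odd multiple of $2^m$. So for (2) it suffices to find an invariant field when $c=2^m\geq2$ and $\alpha$ has no square root $b$ with $b\bar b=-1$.

If $\alpha$ is not a square in $E$, put $a=\alpha$ and $l=m$. Otherwise $\alpha=b^2$ with $b\bar b=1$. By (1), one of $\pm b$ is not a square; call it $a$, and put $l=m-1$. In both cases $a$ is a unit, $a\bar a=1$, and $a$ lies in neither $E^2$ nor $-4E^4$. By Capelli's criterion \cite[VI, Theorem 9.1]{Lang}, $t^{2^l}-a$ is irreducible over $E$. It divides $t^{2^m}-\alpha$ and defines an invariant field.
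\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Each polynomial $\Delta_K(t^c)$ is square-free. If $K$ is topologically $R$-slice, then Lemmas \ref{lem:FM} and \ref{lem:algebra} show that $\frac12\in R$ and that $\Delta_K(t^2)\doteq F(t)F(t^{-1})$.

Conversely, assume this factorization. By Lemma \ref{lem:algebra}(2), each root $\alpha$ of $\Delta_K$ equals $b^2$ for some $b\in\Q(\alpha)$ with $b\bar b=-1$. In particular $\alpha$ is not a root of unity, since otherwise the involution would be complex conjugation. We will find a filling of $M=M_K$ with $\chi=0$, and then Lemma \ref{lem:slice} finishes the proof.

The manifold $M$ is the mapping torus of a diffeomorphism $\varphi$ of a closed surface $\Sigma$. Let $\tilde M\cong\Sigma\times\R$ be the infinite cyclic cover, with deck transformation $t$, and put $H=H_1(\tilde M;\Q)$. As a $\Q[t^{\pm1}]$-module, $H$ is a direct sum of fields $E=\Q(\alpha)$, one for each irreducible factor of $\Delta_K$. The intersection form is non-singular on each of them. So $H$ has no non-zero invariant isotropic subspace.

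A symmetry $f$ lifts to a map $\tilde f$ which commutes with $t$. Hence $\tilde f$ acts on each $E$ as multiplication by some $\beta\in E$. It sends $[\Sigma]$ to $-[\Sigma]$, so it reverses the intersection form, and $\beta\bar\beta=-1$.

Put $\varphi$ in Nielsen--Thurston form. The reducing curves span an invariant isotropic subspace, so they are separating. Cut $\Sigma$ along the boundary of an invariant annular neighborhood of these curves. Then $\varphi$ acts on the dual tree without inversions. So $M$ is cut along separating tori into surface bundles $P$ with connected fibers $S$. Let $\hat P$ be the bundle with closed fiber $\hat S$ obtained by Dehn filling $P$ along the components of $\d S$. By Lemma \ref{lem:glue}, it suffices to give each $\hat P$ a filling with $\chi=0$.

Let $\tilde P\subset\tilde M$ be the preimage of $P$, a union of $w$ copies of $S\times\R$, and let $H_P\subset H$ be the image of $H_1(\tilde P;\Q)$. Then $H=\bigoplus_PH_P$. The characteristic polynomial of $t$ on $H_P$ is $\Delta_P(t^w)$, where $\Delta_P$ is that of the monodromy of $\hat P$. So $\Delta_P(1)=\pm1$, and no root of $\Delta_P$ is a root of unity.

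If $\hat S$ is a sphere, we use the filling $S^1\times D^3$. If $\hat S$ is a torus, the monodromy $A\in SL_2(\Z)$ must have trace $3$. Then $A=(A-I)^2$ with $\det(A-I)=-1$. So $\hat P$ has a free orientation reversing involution, and Lemma \ref{lem:involution} applies.

Suppose that $\hat S$ has genus at least two. The monodromy on $S$ is not periodic, so it is pseudo-Anosov, and $P$ is a hyperbolic JSJ piece of $M$. Since $\tilde f$ preserves $H_P\neq0$, we may assume that $f(P)=P$. Let $\tau$ be the isometry homotopic to $f|_P$, and let $N$ be its order. We claim that $N\equiv2\pmod4$.

Let $\tilde\tau$ be the lift of $\tau$ homotopic to $\tilde f|_{\tilde P}$. Then $\tilde\tau^N=t^j$ for some $j$. In each summand $E$ of $H_P$ we have $\beta^N=\alpha^j=b^{2j}$. Put $d=\gcd(N,2j)$. Then
\[
\zeta=\beta^{N/d}\,b^{-2j/d}
\]
is a root of unity in $E$, and $\zeta\bar\zeta=(-1)^{N/d+2j/d}$. By Lemma \ref{lem:algebra}(1), there is an odd number $r$ such that $\zeta^r=\pm1$ in every summand. Hence $\zeta\bar\zeta=1$, and the coprime integers $N/d$ and $2j/d$ are both odd. The isometry
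\[
g=\tilde\tau^{\,2rN/d}\,t^{-2rj/d}
\]
of $\tilde P$ satisfies $g^d=1$, and it acts on each summand of $H_P$ by $\zeta^{2r}=1$. So $g$ preserves each copy of $S\times\R$, and induces a mapping class of $S$ of finite order which is trivial on $H_1(\hat S)$. A periodic map of a closed surface of genus at least two which is trivial on homology is the identity. So this mapping class is trivial. Hence $g$ lifts to an isometry of hyperbolic space which centralizes the non-elementary group $\pi_1(S)$, and therefore $g=1$. Thus $N$ divides $2rN/d$, which is twice an odd number. As $\tau$ reverses orientation, $N$ is even, and the claim follows.

Now $\tau^{N/2}$ is an orientation reversing involution of $P$ which fixes the fibered class. So it preserves the slopes of $\d S$, and on an invariant boundary torus this slope has eigenvalue $-1$. By Remark \ref{rem:extend}, the involution extends over $\hat P$. The extension acts trivially on $H_1(\hat P;\Q)\cong\Q$, so its Lefschetz number is zero, and Lemma \ref{lem:involution} gives the required filling.
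\end{proof}

\section{Examples of knots which are not rationally slice}

Both families in Theorem \ref{main3} come from the same polynomials. For $n\geq1$, put
\[
h_n(z)=1+z^3(z^2+4)(z^2+2n),\qquad q_n(s)=s^7h_n(s-s^{-1}).
\]
Let $\Delta_n$ be the monic polynomial of degree $14$ whose roots are the fourth powers of the roots of $q_n$. The roots of $q_n$ are permuted by $\beta\mapsto-\beta^{-1}$, so $\Delta_n$ is reciprocal. They are unbounded as $n\to\infty$, so infinitely many of the $\Delta_n$ are distinct. We discard repetitions.

\begin{lemma}\label{lem:poly}
The polynomial $\Delta_n$ is irreducible, and $\Delta_n(1)=\pm1$. For every $c\geq1$, the polynomial $\Delta_n(t^c)$ has an irreducible reciprocal factor.
\end{lemma}

\begin{proof}
We have $h_n(0)=h_n(\pm2i)=1$, so $\Delta_n(1)=\pm\prod_{\zeta^4=1}q_n(\zeta)=\pm1$.

A monic factor of $h_n$ takes unit values in $\Z[i]$ at $0$ and $2i$. This is impossible in degrees one and two. In degree three it leaves only $z^3+4z+\epsilon$ with $\epsilon=\pm1$, and modulo this cubic, $h_n$ equals $1+z-\epsilon(2n-4)z^2\neq0$. So $h_n$ is irreducible.

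Modulo $2$ we have $h_n\equiv z^7+1$. Hence $q_n$ is square-free modulo $2$ and is divisible there by $s^2+s+1$. If $q_n$ were reducible, then $q_n(s)\doteq q(s)q(-s^{-1})$ for some $q\in\Z[s]$ of degree $7$, and $s^2+s+1$ would divide both factors modulo $2$. So $q_n$ is irreducible, and $\Delta_n$ is a power of an irreducible polynomial. Since $\Delta_n\equiv q_n\pmod2$ is square-free, $\Delta_n$ is irreducible and is not a square modulo $2$.

Let $\beta$ be a root of $q_n$ and let $\alpha=\beta^4$. Then $\Q(\alpha)=\Q(\beta)$ and $\bar\beta=-\beta^{-1}$. The square roots $b=\pm\beta^2$ of $\alpha$ satisfy $b\bar b=1$. The last assertion now follows from Lemma \ref{lem:algebra}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $\Delta$ is a non-empty product of distinct $\Delta_n$, then $\Delta(t^c)$ is square-free and has an irreducible reciprocal factor for every $c$. By Lemma \ref{lem:FM}, no knot with Alexander polynomial $\Delta$ is topologically rationally slice. It remains to construct the knots.

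\smallskip
(1) On $\mathcal O=\Z[z]/(h_n)$, let $\langle x,y\rangle$ be the coefficient of $z^6$ in $xy$. This form is symmetric and unimodular, and multiplication by $z$ is self-adjoint. Give $\mathcal O\oplus\mathcal O$ the unimodular alternating form
\[
(x,y)\cdot(x',y')=\langle x,y'\rangle-\langle y,x'\rangle .
\]
The automorphism $(x,y)\mapsto(zx+y,x)$ reverses this form and has characteristic polynomial $q_n$.

Let $F$ be a surface of genus $7$ with one boundary component. Mapping classes of $F$ rel boundary realize every element of $Sp_{14}(\Z)$. So the automorphism above is induced by an orientation reversing diffeomorphism $\psi$ of $F$ which is a reflection on $\d F$. Let $J_n\subset Y_n$ be the binding of the open book with monodromy $\psi^4$. Its Alexander polynomial is $\Delta_n$, and $Y_n$ is a homology sphere because $\Delta_n(1)=\pm1$. Applying $\psi$ on every page reverses the orientations of both $Y_n$ and $J_n$. So $J_n$ is a Miyazaki knot.

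\smallskip
(2) Let $A=\R/\Z\times[-1,1]$, with coordinates $(\theta,r)$. We view $S^1\times S^2$ as $A\times\R/\Z$ with each circle $\{a\}\times\R/\Z$, $a\in\d A$, collapsed to a point. The map
\[
f(\theta,r,\xi)=(\theta+\tfrac14,\,-r,\,\xi+\tfrac14)
\]
reverses orientation and generates a free $\Z_4$-action.

For $j\in\Z$, let $\tilde a_j=(j/4,0)\in\R\times[-1,1]$, and let $a_j$ be its image in $A$. Consider loops in $A-\{a_1,a_2,a_3\}$ based at $a_0$. If such a loop $g$ has degree zero in $\theta$, then its lift starting at $\tilde a_0$ is closed. Put $\omega(g)=\sum w_js^j$, where $w_j$ is the winding number of the lift about $\tilde a_j$ if $4\nmid j$, and $w_j=0$ if $4\mid j$. If $x$ has degree one, then $\omega([g,x])=(1-s^4)\,\omega(g)$, where $[g,x]=gxg^{-1}x^{-1}$.

Choose loops $x_\pm$ of degree one which are freely homotopic to the boundary circles $r=\pm1$. Choose a loop $y$ of degree zero with $\omega(y)=s^{-1}+(2n-3)s^{-3}$, and put $\gamma=[[y,x_+],x_-]$. Then
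\begin{equation}\label{eq:omega}
\omega(\gamma)=(s^2-s^{-2})^2\bigl(s^3+(2n-3)s\bigr),
\end{equation}
and $\gamma$ becomes null-homotopic when either boundary circle of $A$ is capped by a disk.

Form a braid in $A\times[0,\frac14]$ by moving $a_0$ along $\gamma$ and keeping $a_1,a_2,a_3$ fixed. This braid and its images under $f$, $f^2$ and $f^3$ make up a link $C=C_0\cup\dots\cup C_3$ with null-homologous components and $f(C_j)=C_{j+1}$. Let $M$ be obtained from $S^1\times S^2$ by $(-1)^j$-surgery on each $C_j$. Then $f$ extends to an orientation reversing generator of a free $\Z_4$-action on $M$, which fixes the class $d\theta$.

We show that $M$ is the zero surgery on a knot in $S^3$. Instead of collapsing the circles at $r=1$, cap that boundary component of $A$ by a disk $D$. This turns $S^1\times S^2$ into $S^3$. The center of $D$ sweeps out an unknot $U$, and zero surgery on $U$ gives back $S^1\times S^2$. Each of the four quarters of $C$ is a trivial braid in the disk $A\cup D$, since $\gamma$ dies under both cappings. So $C$ is an unlink in $S^3$, and $\lk(C_j,U)=0$. Surgery on $C$ therefore returns $S^3$, and it takes $U$ to a knot $K_n$ with $M_{K_n}=M$. The map $f$ is a symmetry of $M_{K_n}$.

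Finally we compute the Alexander polynomial. The infinite cyclic cover of $M$ is obtained from $\R\times S^2$ by surgery on the lifts $\tilde C_j$, $j\in\Z$, where $\tilde C_j$ passes through $\tilde a_j$. With a suitable choice of orientation, $\lk(\tilde C_j,\tilde C_k)$ is the winding number of one strand about the other.

Write $\omega(\gamma)=\sum w_js^j$. Strand $j$ moves in just one quarter, along the image of the lift of $\gamma$ under $(\theta,r)\mapsto(\theta+j/4,(-1)^jr)$. Strands whose indices agree modulo $4$ move in parallel and have linking number zero. Hence
\[
\lk(\tilde C_j,\tilde C_k)=(-1)^jw_{k-j}+(-1)^kw_{j-k}\qquad(j\neq k),
\]
and $\tilde C_j$ has surgery coefficient $(-1)^j$.

Identify the meridian of $\tilde C_k$ with $s^k$, so that the deck transformation acts by $s^4$. The surgery on $\tilde C_j$ imposes the relation $(-s)^j\rho(s)=0$, where by \eqref{eq:omega}
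\[
\rho(s)=1+\omega(\gamma)(s)+\omega(\gamma)(-s^{-1})=h_n(s-s^{-1}).
\]
Here we used $(s^2-s^{-2})^2=z^2(z^2+4)$ and $s^3-s^{-3}=z^3+3z$ for $z=s-s^{-1}$. So the Alexander module of $K_n$ is $\Z[s^{\pm1}]/(q_n)$ with $t=s^4$, and $\Delta_{K_n}\doteq\Delta_n$.
\end{proof}

\begin{remark}
(1) The failure of sliceness for $J_n$ is not caused by the ambient manifold. The obstruction is the Alexander polynomial, so it persists when $J_n$ is placed in $Y_n\#-Y_n$, which bounds a homology ball.

(2) The knot $J_n$ is the branch set in the double branched cover of the binding of the open book $(F,\psi^2)$, which is a $-$amphicheiral knot of determinant one. Boyle and Chen \cite{BC} considered double branched covers of such knots as candidates for torsion in the homology cobordism group.

(3) By \cite{DLS}, no $K_n$ is concordant to a $-$amphicheiral knot, although $K_n$ and its concordance inverse have the same zero surgery. Other knots which share a zero surgery with their mirror images are constructed from symmetric surgery diagrams in \cite{AKW}.
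\end{remark}

A knot in $S^3$ which is rationally concordant to some $J_n$ would have order two in the rational concordance group. Davis \cite{Dav} proved that every knot in a homology sphere is equivalent to a knot in $S^3$ modulo any given term of the solvable filtration, so that filtration does not rule out a knot of this kind. We leave the following open.

\begin{question}
Is some $J_n$ topologically rationally concordant to a knot in $S^3$?
\end{question}

\end{document}
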